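# A short proof that scaling limits of planar percolation factorize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schramm and Smirnov proved that a scaling limit of planar percolation is determined by its restrictions to the pieces into which a rectifiable curve cuts the plane, and hence is a black noise. We give a shorter proof under the same hypotheses. We explore the interfaces near the curve in an independent copy of the configuration and paste the result into the original. The explored region can then be frozen, so it never has to be reconstructed from crossing events.

## 1. Introduction

### 1.1 The theorem

We use the framework of [SS], writing *blue* and *yellow* for open and closed.

**Models.** For each $n$, fix a locally finite tiling of the plane by closed polygons of diameter at most $\eta_n$, where $\eta_n\to0$. The tiling is *trivalent*: at most three tiles meet at any point. Under $\mathbb P_n$ the tiles are coloured independently, with probabilities that may depend on the tile. The *blue set* and *yellow set* are the unions of the tiles of each colour. This covers planar site and bond percolation.

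An *arm* is a monochromatic path crossing an annulus $\{r\le |w-z|\le R\}$. *Four arms* means four disjoint arms that, in cyclic order, lie alternately in the interiors of the blue and yellow sets. Let $\pi_1(r,R)$ and $\pi_4(r,R)$ be $\limsup_n\sup_z$ of the probabilities of these two events. We assume that, for each fixed $R>0$, as $r\to0$,
$$
\text{(A1)}\quad \pi_1(r,R)\to0,\qquad\qquad \text{(A4)}\quad \pi_4(r,R)=o(r).
$$
Both follow at once from Assumptions 1.1 of [SS].

**Scaling limits.** A *quad* is a continuous injection $Q:[0,1]^2\to\mathbb C$, with image $[Q]$. Quads carry the uniform metric. A (horizontal) *crossing* of $Q$ is a connected compact subset of $[Q]$ meeting its left and right sides. A *vertical crossing* meets its bottom and top instead. Write $Q'\le Q$ if every crossing of $Q$ contains a crossing of $Q'$. Write $Q'<Q$ if this remains true for all small perturbations of both quads.

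Let $\mathcal H$ be the space of closed sets $S$ of quads such that $Q'<Q\in S$ implies $Q'\in S$. Its topology is generated by the sets $\{S:Q\notin S\}$ and $\{S:S\cap\mathcal U\neq\emptyset\}$, for $\mathcal U$ open. A colouring defines a point of $\mathcal H$, namely the set of quads that have a blue crossing.

We assume that the resulting laws converge weakly to $\mu$, so $\mu$ is an arbitrary subsequential scaling limit. Put $X_Q=\mathbf 1\{Q\in S\}$. For open $U\subset\mathbb C$, put $\mathcal F_U=\sigma(X_Q:[Q]\subset U)$.

**Theorem 1.** *Assume (A1) and (A4). Let $D\subset\mathbb C$ be open, let $\alpha$ be a finite union of paths of finite length, and let $D_j$ be the components of $D\setminus\alpha$. Then, up to $\mu$-null sets,*
$$
\mathcal F_D=\mathcal F_{D\setminus\alpha}=\bigvee_j\mathcal F_{D_j}.
$$

This is the Factorization Theorem [SS, Theorem 1.19], without its hypothesis that $\alpha$ has finitely many double points. Section 7 deduces the black noise property conjectured by Tsirelson [T].

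### 1.2 Previous work

The only proof I know of is the original one, and it is the one cited in recent work on black noise [HP, B]. It has two stages.

First, (A4) shows that a crossing event is almost determined by the *discrete* configuration away from $\alpha$ [SS, Theorem 1.5].

Second, one must show that a finite family of quads, independent of the mesh, carries this information [SS, Proposition 4.1]. The authors call this the most technically difficult part of their paper. They explore the configuration towards $\alpha$, producing "bays" and "beaches", and coarse-grain the bays with an auxiliary tessellation. They then reconstruct the coarse-grained bays and their connections from crossing events, and compare several connectivity graphs. This requires a perturbation lemma for quads and a boundary three-arm estimate [SS, Lemmas A.1 and A.2].

### 1.3 What is new

We replace the second stage by two statements.

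1. **Boundedly many quads suffice** (Proposition 5). We explore away from $\alpha$ in an independent copy, paste the explored tiles into the original configuration, and freeze the copy. The crossing event of the pasted configuration is *exactly* a Boolean function of boundedly many crossing events off $\alpha$. The quads may depend on $n$.
2. **Dependence on $n$ is harmless** (Proposition 3). Along a subsequence, the crossing events of any bounded sequence of polygonal quads either localize in shrinking discs or are approximated by a fixed quad. This follows from Montel's theorem and one lowest-crossing argument.

There is no coarse-graining, reconstruction of an explored set, comparison of graphs, three-arm estimate, or general position argument for $\alpha$.

Several ingredients are borrowed, and are proved here.

- Lemma 4 is the first stage of [SS]. The use of a stopping set whose boundary has few monochromatic arcs also comes from [SS].
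- Exchanging independent configurations on an explored set is familiar from decision tree arguments [OSSS, G].
- The lowest-crossing argument is classical and also underlies [SS, Lemma A.1]. From that lemma Aumann [A, Lemma 4.1] derived a related continuity statement for kernel convergence of quads.

From [SS] we use only the framework above. This includes the general-topology fact that $\mathcal H$ is compact and metrizable, so that weak convergence has its usual meaning. As in the proofs of [SS], the tilings are deterministic and the gluing is not constructive.

## 2. Preliminaries

We use three elementary facts.

* **Duality.** Every horizontal crossing of a quad meets every vertical crossing. If a closed set contains no crossing in one direction, its complement contains a path crossing in the other direction.
* **Trivalence.** Any union of tiles is a surface with boundary. In particular, a connected blue set can be perturbed into the interior of the blue set. The interfaces between the two colours are disjoint simple curves.
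* **Exploration.** Suppose tiles are revealed successively, with each choice and the decision to stop depending only on the colours already seen. Given what was revealed, the remaining tiles have their original product law.

Call $Q$ *polygonal* if $[Q]$ is a polygon. Monochromatic crossings of such quads may be taken to be paths. Call $Q$ a *continuity quad* if the boundary of $\{X_Q=1\}$ in $\mathcal H$ is $\mu$-null. By the portmanteau theorem, the joint law of $X_Q$ over finitely many continuity quads converges to its law under $\mu$.

**Lemma 2.** *Let $\phi$ be a continuous injection from an open planar set into $\mathbb C$. Suppose its domain contains the rectangles*
$$R_u=[a+u,\,b-u]\times[c-u,\,d+u],\qquad 0\le u\le t,$$
*and regard each $\phi(R_u)$ as a quad.*

1. *Let $u<v$, and let $P,P'$ be quads sufficiently close to $\phi(R_u),\phi(R_v)$ respectively. Then $P'\le P$, and no colouring has both a blue crossing of $P$ and a yellow vertical crossing of $P'$. In particular $\phi(R_v)<\phi(R_u)$.*
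2. *$\phi(R_u)$ is a continuity quad for all but countably many $u$.*

*Proof.* The rectangles $R_u$ and $R_v$ form a cross. Applying $\phi^{-1}$, we see that every crossing of $P$ meets every vertical crossing of $P'$, even after a small perturbation. Duality and trivalence give (1).

The event $E_u=\{X_{\phi(R_u)}=1\}$ is closed. For $u<v$ it lies in the open set $\{S: S\text{ contains a quad }P>\phi(R_v)\}$, which lies in $E_v$. Hence the boundaries of the $E_u$ are pairwise disjoint, which gives (2). ∎

It follows that
$$
\mathcal F_U\text{ is generated by the polygonal continuity quads in }U. \tag{2.1}
$$
Indeed, piecewise linear quads are dense among quads [M, Chapter 6]. Apply Lemma 2 to such a quad, with rectangles nearly filling the unit square. This shows that polygonal continuity quads are dense.

Any quad $Q$ in $U$ extends to a neighbourhood of the unit square by the Schoenflies theorem. Lemma 2 then gives quads $Q_k<Q$ converging to $Q$. Since $<$ is an open relation, we may take them to be polygonal continuity quads in $U$. By the definition of $\mathcal H$, we have $X_Q=\inf_kX_{Q_k}$. This proves (2.1).

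## 3. Compactness of crossing events

This section uses only (A1).

**Proposition 3.** *Let $P_n$ be polygonal quads in a fixed bounded set. Along a subsequence, one of the following holds.*

**(a)** *There are discs $B_n$ with radii tending to $0$, and bits $Y_n$ depending only on the tiles meeting $B_n$, such that $\mathbb P_n(X_{P_n}\ne Y_n)\to0$.*

**(b)** *For every $\varepsilon>0$ there is a continuity quad $Q$ such that, for all large $n$,*
$$[Q]\subset\operatorname{int}[P_n]\qquad\text{and}\qquad \mathbb P_n(X_{P_n}\ne X_Q)\le\varepsilon .$$

*If $P_n$ does not depend on $n$, then (b) holds along the whole sequence.*

*Proof.* Let $d_n$ be the infimum of the diameters of paths in $[P_n]$ joining two opposite sides.

Suppose $d_n\to0$ along a subsequence, and choose such paths $\sigma_n$ with diameters tending to $0$. Centre $B_n$ on $\sigma_n$, and let its radius tend to $0$ slowly. By (A1), with probability tending to $1$, no monochromatic path meeting $\sigma_n$ leaves $B_n$.

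If $\sigma_n$ is vertical, let $Y_n$ indicate a blue crossing of $P_n$ inside $B_n$. If $\sigma_n$ is horizontal, let $1-Y_n$ indicate a vertical crossing inside $B_n$ that avoids the blue set. Duality gives (a).

We may therefore assume $d_n\ge d>0$, as is the case for a constant sequence. We prove (b).

**Step 1: uniformization.** Let $\phi_n:T_n=[0,m_n]\times[0,1]\to[P_n]$ be a homeomorphism that is conformal inside and sends the left and right sides to those of $P_n$. Let $A$ bound the areas of the $[P_n]$.

Every horizontal or vertical segment across $T_n$ has an image of diameter at least $d$. Integrating $|\phi_n'|$ along these segments and using Cauchy–Schwarz gives $d^2/A\le m_n\le A/d^2$. Enlarge $A$ so that it also bounds the areas of the $T_n$. By Montel's theorem, along a subsequence $m_n\to m>0$ and $\phi_n\to\phi$ locally uniformly in $T=(0,m)\times(0,1)$.

We use Wolff's length–area lemma [P, §2.2]. *If $f$ is a conformal map of $\Omega$ onto a set of area at most $A$, then for every $z$ and every $r<1$ there is $s\in(r,\sqrt r)$ such that the length $L(s)$ of $f(\Omega\cap\partial B(z,s))$ is at most*
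$$\ell(r):=\big(4\pi A/\log(1/r)\big)^{1/2}.$$
This holds because Cauchy–Schwarz gives $\int L(s)^2\,ds/s\le2\pi A$.

Its first consequence is the following.

> **(3.1)** For every $\kappa>0$ there is $\rho(\kappa)>0$ such that, for all $n$, every path in $T_n$ of diameter at least $\kappa$ has an image of diameter at least $\rho(\kappa)$.

To see this, suppose a path $\sigma$ has its image in $B(z,\rho)$, with $\rho<\min(1,d^2/4)$. Wolff's lemma for $\phi_n^{-1}$ gives a circle $\partial B(z,s)$, with $\rho<s<d/2$, whose preimage in $\operatorname{int}T_n$ has length at most $\ell(\rho)$. If a horizontal or vertical segment across $T_n$ meets $\sigma$, its image must cross this circle. So both coordinate projections of $\sigma$ have length at most $\ell(\rho)$, which proves (3.1).

By (3.1), $\phi$ is not constant, so it is injective by Hurwitz's theorem. Now let $R\subset T$ be a compact rectangle. By (3.1), $\phi_n(R)$ stays at distance bounded below from $\partial[P_n]$. So for large $n$, the set $\phi(R)$ and all tiles meeting $\phi_n(R)$ lie in $\operatorname{int}[P_n]$. By (3.1) again, the diameters of the preimages of these tiles tend to $0$ uniformly.

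From now on, pull the tiles and their colours back to $T_n$. Define
$$
a(r,\kappa)=\limsup_n\sup_{w\in\partial T_n}\mathbb P_n\big(\text{a monochromatic path in }T_n\text{ joins }\overline B(w,r)\text{ to }\partial B(w,\kappa)\big).
$$
The second consequence of Wolff's lemma is that
$$
a(r,\kappa)\to0\quad\text{as }r\to0,\text{ for each }\kappa>0. \tag{3.2}
$$
Indeed, for small $r$, the lemma gives a deterministic arc $T_n\cap\partial B(w,s)$, with $r<s<\kappa/2$, whose image has diameter at most $\ell(r)$. Any path in the definition of $a(r,\kappa)$ meets this arc, and its image has diameter at least $\rho(\kappa/2)$. Hence $a(r,\kappa)\le\pi_1\big(\ell(r),\rho(\kappa/2)/3\big)$, and (A1) applies.

**Step 2: shrinking the rectangle.**

> **Claim.** For every $\varepsilon>0$, the following holds for all small enough $r>0$. Let $R\subset T$ be a compact axis-parallel rectangle whose sides are at distance less than $r$ from the corresponding sides of $T$. Then for large $n$, the probability that $T_n$ has a yellow vertical crossing while $R$ has none is at most $\varepsilon$. The same holds for blue horizontal crossings.

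The two statements have the same proof, so we treat the first. Let $\kappa>2r$ be small.

Let $W$ be the bottom side of $R$ together with all points joined to it by yellow paths in $R$. Explore $W$ by repeatedly revealing the tiles that meet the part of it found so far. At the end, exactly the tiles meeting $W$ are revealed.

Suppose $R$ has no yellow vertical crossing, so that $W$ misses the top of $R$. Recolouring all unrevealed tiles yellow would not change $W$. By duality, some simple path $\gamma$ crosses $R$ horizontally and avoids $W$, all yellow tiles and all unrevealed tiles. Choose $\gamma$ as a function of the revealed colours.

Prolong $\gamma$ by two horizontal segments, each shorter than $r$, to points $w_1,w_2$ on the left and right sides of $T_n$. This gives a crosscut $\hat\gamma$ of $T_n$, and $W$ lies below it.

If some $w_i$ is within $\kappa$ of the top of $T_n$, then the blue path $\gamma$ runs from within $2\kappa$ of a top corner to distance $m/2$ from that corner. This has probability at most $2a(2\kappa,m/2)+o(1)$.

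Otherwise, consider a yellow vertical crossing of $T_n$. It avoids $\gamma$, so it meets one of the two added segments. Follow it from the top until it first meets $\overline B(w_1,2r)\cup\overline B(w_2,2r)$, and call this piece $\lambda$. It lies above $\hat\gamma$ and outside the two open discs.

The path $\lambda$ meets no revealed yellow tile. Indeed, such a tile is connected, meets $W$ and avoids $\gamma$. If it has a point above $\hat\gamma$, it must meet an added segment. For large $n$ it then lies inside one of the open discs $B(w_i,2r)$.

Thus $\lambda$ runs in unrevealed yellow tiles from some $\overline B(w_i,2r)$ to distance at least $\kappa$ from $w_i$. Given the revealed colours, the $w_i$ are fixed, and such a path has probability at most $2a(2r,\kappa)+o(1)$.

The probability in the Claim is therefore at most
$$2a(2\kappa,m/2)+2a(2r,\kappa)+o(1).$$
By (3.2), choosing first $\kappa$ and then $r$ proves the Claim.

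**Step 3: conclusion.** Take $r$ from the Claim, and put $t=r/3$ and
$$R_u=[t+u,\,m-t-u]\times[2t-u,\,1-2t+u],\qquad 0\le u\le t.$$
By Lemma 2(2), choose $u\in(0,t)$ such that $Q=\phi(R_u)$ is a continuity quad. By Step 1, $[Q]\subset\operatorname{int}[P_n]$ for large $n$.

Since $\phi_n\to\phi$, Lemma 2(1) applies for large $n$. A blue crossing of $\phi_n(R_0)$ forces $X_Q=1$, and a yellow vertical crossing of $\phi_n(R_t)$ forces $X_Q=0$.

If $X_{P_n}=1$, then $T_n$ has a blue horizontal crossing. If $X_{P_n}=0$, it has a yellow vertical crossing. The Claim, applied to $R_0$ and $R_t$, gives $\mathbb P_n(X_{P_n}\ne X_Q)\le2\varepsilon$ for large $n$. ∎

## 4. The tiles near $\alpha$ do not matter

In Sections 4–6, $Q_0$ is a polygonal quad, and
$$X=X_{Q_0},\qquad G=\operatorname{int}[Q_0]\setminus\alpha .$$
We recall the usual link between pivotality and four arms.

> **(4.1)** Let $\overline B(z,R)\subset\operatorname{int}[Q_0]$ and $\eta_n<r<R/2$. If some recolouring of the tiles meeting $B(z,r)$ changes $X$, then there are four arms between radii $2r$ and $R$ around $z$.

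Indeed, one of the two colourings has a blue crossing, and the other has a vertical crossing that avoids the blue set. These two paths intersect, and can do so only in $B(z,2r)$. Their initial and final portions give the four arms.

**Lemma 4.** *For every $\varepsilon>0$ there is a compact set $F\subset G$ with the following property. For all large $n$, some bit $h_n$ depending only on the tiles meeting $F$ satisfies $\mathbb P_n(X\ne h_n)\le\varepsilon$.*

*Proof.* For a set $\mathcal A$ of tiles, let $E_{\mathcal A}$ denote averaging over their colours, and put $v(\mathcal A)=\|X-E_{\mathcal A}X\|_2^2$. The $E_{\mathcal A}$ are commuting orthogonal projections with $E_{\mathcal A\cup\mathcal B}=E_{\mathcal A}E_{\mathcal B}$. Hence $v(\mathcal A\cup\mathcal B)\le v(\mathcal A)+v(\mathcal B)$.

Proposition 3, applied to the constant sequence $Q_0$, gives a quad $Q$ with $[Q]\subset\operatorname{int}[Q_0]$ and $\mathbb P_n(X\ne X_Q)\le\varepsilon/8$ for large $n$. So the set $\mathcal A_0$ of tiles missing $[Q]$ has $v(\mathcal A_0)\le\varepsilon/8$.

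Let $R=\frac12\operatorname{dist}([Q],\partial[Q_0])$. Since $\alpha$ has finite length, $\alpha\cap[Q]$ can be covered by $k=O(1/r)$ open discs $B_i$ of radius $r$ centred in $[Q]$. Let $\mathcal A_i$ be the set of tiles meeting $B_i$. By (4.1) and (A4), for small $r$ and then large $n$,
$$\sum_{i=1}^k v(\mathcal A_i)\le k\,\pi_4(2r,R)+o(1)\le\varepsilon/8 .$$

Put $F=[Q]\setminus\bigcup_iB_i$ and $\mathcal A=\bigcup_{i\ge0}\mathcal A_i$. Every tile outside $\mathcal A$ meets $F$. The bit $h_n=\mathbf 1\{E_{\mathcal A}X>1/2\}$ satisfies $\mathbb P_n(X\ne h_n)\le4v(\mathcal A)\le\varepsilon$. ∎

## 5. Exploring an independent copy

**Proposition 5.** *Suppose $\alpha\cup\partial[Q_0]$ is connected. For every $\varepsilon>0$ there is $M$ with the following property. For all large $n$, there are at most $M$ deterministic polygonal quads $P_{n,i}$ in $G$, and a Boolean function $g_n$, such that*
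$$\mathbb P_n\big(X\ne g_n(X_{P_{n,1}},X_{P_{n,2}},\dots)\big)\le4\varepsilon .$$

*Proof.* Take $F$ and $h_n$ from Lemma 4. The components of $G$ are simply connected, because $\alpha\cup\partial[Q_0]$ is connected. Only finitely many of them meet $F$.

In each of these, use a Riemann map and three concentric circles to choose a closed Jordan domain $I_j$ containing that component's part of $F$, a smooth Jordan curve $\beta_j$ surrounding $I_j$, and an open Jordan domain $J_j\supset I_j\cup\beta_j$ with closure in the component. Let $I,\beta,J$ be the respective unions. Take $n$ so large that all tiles meeting $I$ lie inside the curves $\beta_j$.

**Step 1: the exploration.** Let $\omega$ and $\xi$ be independent samples of $\mathbb P_n$. We explore $\xi$. First reveal all tiles not contained in $J$, and call these *initial*. A *tip* is a vertex at which an unrevealed tile meets two revealed tiles of opposite colours. Now apply the following rule, breaking ties in a fixed order.

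> While there is a tip whose unrevealed tile does not meet $I$, reveal that tile.

This stops after finitely many steps, and no tile meeting $I$ is revealed. From now on, "tip" refers to the final state. The unrevealed tile at each tip meets $I$.

Each newly revealed tile shares an edge with an earlier tile of each colour. By induction:

> **(5.1)** Every revealed tile is joined to an initial tile by a chain of revealed tiles of its own colour, in which consecutive tiles share an edge.

Since $\mathbb C\setminus J$ is connected, so is the union of the revealed tiles. By trivalence, the components of the union of the unrevealed tiles are therefore disjoint closed Jordan polygons in $J$. Call them *holes*. Colour the boundary of each hole by the adjacent revealed tiles. This colour changes exactly at the tips.

**Step 2: there are few tips.** Starting at a tip, follow the interface between its two revealed tiles. It continues between revealed tiles until it leaves $J$ or reaches another tip. We claim that it leaves $J$ first.

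Suppose instead that it joins two tips inside some $J_j$. Both tips lie on tiles meeting $I_j$. All tiles meeting $I_j$ are unrevealed, and their union has connected interior. Close up the interface arc through this interior to obtain a Jordan curve in $J_j$.

Of the two revealed tiles along an edge of the arc, one has its interior inside the curve. All initial tiles have their interiors outside it. But a chain as in (5.1) can cross neither an interface nor an unrevealed tile. This contradiction proves the claim.

Thus distinct tips give interface arcs that are disjoint in $J$, and each runs from within $\eta_n$ of $I$ to $\partial J$. Each of these arcs meets $\beta$.

Let $R=\frac12\operatorname{dist}(\beta,I\cup\partial J)$, and cover $\beta$ by $N=O(1/r)$ discs of radius $r$ centred on $\beta$. Suppose two of the arcs meet the same disc. Then four disjoint interface subarcs cross the concentric annulus with radii $r$ and $R$. Pushing them alternately to their blue and yellow sides gives four arms.

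By (A4), we can fix $r$ so that $N\pi_4(r,R)<1/2$. Then, for all large $n$,
$$
\mathbb P(\xi\text{ has at most }N\text{ tips})\ge1/2. \tag{5.2}
$$

**Step 3: paste and freeze.** Let $\omega^*$ agree with $\xi$ on the revealed tiles and with $\omega$ on the holes. By the exploration property, $\omega^*$ has law $\mathbb P_n$. It agrees with $\omega$ on all tiles meeting $F$, so $h_n(\omega^*)=h_n(\omega)$. Hence
$$\mathbb P\big(X(\omega)\ne X(\omega^*)\big)\le2\varepsilon .$$
By (5.2), we can fix a value of $\xi$ with at most $N$ tips for which
$$
\mathbb P\big(X(\omega)\ne X(\omega^*)\mid\xi\big)\le4\varepsilon. \tag{5.3}
$$
The holes and all colours outside them are now deterministic, while $\omega$ still has law $\mathbb P_n$.

The holes lie in the interior of $[Q_0]$. A blue crossing in $\omega^*$ can enter or leave a hole only through a maximal blue arc of its boundary. An excursion that returns to the same arc can be replaced by a path along that arc. In particular, holes without tips are irrelevant.

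So $X(\omega^*)$ is a function of the following bits: for each pair of distinct blue arcs of the same hole, whether the $\omega$-blue tiles of that hole join them. There are at most $N^2$ such pairs.

Each pair makes its hole into a quad, with the two arcs as left and right sides. Trim a very thin collar from this quad, so that it meets only tiles of the hole and has the same connections through them. We obtain a polygonal quad $P_{n,i}$ in $G$ for which the bit in question is $X_{P_{n,i}}(\omega)$. Now (5.3) proves the proposition with $M=N^2$. ∎

## 6. Proof of Theorem 1

Quads are connected, so $\mathcal F_{D\setminus\alpha}=\bigvee_j\mathcal F_{D_j}$. By (2.1), it remains to show that $X=X_{Q_0}$ is $\mathcal F_{D\setminus\alpha}$-measurable up to null sets, for every polygonal continuity quad $Q_0$ in $D$. Adding finitely many segments to $\alpha$ only decreases $\mathcal F_{D\setminus\alpha}$. We may therefore assume that $\alpha\cup\partial[Q_0]$ is connected.

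Fix $\varepsilon>0$ and apply Proposition 5. Passing to a subsequence does not change $\mu$. So we may assume that the number of quads and the function $g_n=g$ do not depend on $n$, and that each sequence $(P_{n,i})_n$ satisfies (a) or (b) of Proposition 3.

Replace each $X_{P_{n,i}}$ by its approximation from that proposition. After reordering the arguments of $g$, we get
$$\mathbb P_n\big(X\ne g(Z,Y_n)\big)\le5\varepsilon\qquad\text{for large }n.$$
Here $Z=(X_{Q_1},\dots,X_{Q_k})$ for fixed continuity quads $Q_i$ in $G\subset D\setminus\alpha$. The vector of bits $Y_n$ depends only on the tiles meeting at most $M$ discs, whose radii tend to $0$.

Let $\omega'$ be $\omega$ with those tiles resampled. If $(X,Z)(\omega')\ne(X,Z)(\omega)$, then in one of the two colourings a blue crossing of one of $Q_0,\dots,Q_k$ meets a resampled tile. Crossings of these fixed quads have diameter bounded below. So this event has probability $o(1)$ by (A1), and for large $n$,
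$$\mathbb P\big(X(\omega')\ne g(Z(\omega'),Y_n(\omega))\big)\le6\varepsilon .$$

Since $Y_n(\omega)$ is independent of $\omega'$, some deterministic vector $y_n$ satisfies $\mathbb P_n(X\ne g(Z,y_n))\le6\varepsilon$. Along a further subsequence, $y_n=y$ is constant. All of $Q_0,\dots,Q_k$ are continuity quads, so
$$\mu\big(X\ne g(Z,y)\big)\le6\varepsilon .$$
The variable $g(Z,y)$ is $\mathcal F_{D\setminus\alpha}$-measurable and $\varepsilon$ is arbitrary. This proves Theorem 1. ∎

**Remark (rougher cuts).** The length of $\alpha$ was used only to count the discs in Lemma 4. The theorem therefore holds for any compact $\alpha$ with finitely many components whose covering numbers satisfy $N_\alpha(r)\,\pi_4(2r,R)\to0$ for every $R$. For critical site percolation on the triangular lattice, $\pi_4(r,R)=r^{5/4+o(1)}$ [SW], so upper box dimension less than $5/4$ suffices. This threshold is anticipated in [SS, Remark 1.8].

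## 7. Black noise

For completeness we derive the black noise property by the standard squared-influence argument (cf. [BKS, T]). All expectations without a subscript are now under $\mu$.

For $Z\in L^2(\mathcal F_{\mathbb C})$, write $Z_U=\mathbb E[Z\mid\mathcal F_U]$. Call $Z$ *linear* if $Z_R=Z_{R'}+Z_{R''}$ whenever a line cuts an open axis-parallel rectangle $R$ into two rectangles $R',R''$.

**Corollary 6.** *Under (A1) and (A4), the $\sigma$-fields of disjoint open sets are independent, and the only linear variable is $0$.*

Together with Theorem 1, this says that a translation-invariant limit $\mu$ is a two-dimensional black noise (see [HP] for the definition). Limits of rescaled periodic models are translation invariant, because translations act continuously on $\mathcal H$.

*Proof.* Finitely many quads in disjoint open sets depend on disjoint sets of tiles for large $n$. Independence follows from (2.1).

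Let $Z$ be linear, so that $\mathbb EZ=0$. By (2.1), it suffices to prove $\mathbb E[Zf]=0$ for $f=X_{Q_1}\cdots X_{Q_k}$, where the $Q_i$ are polygonal continuity quads.

Cut a square containing these quads into open squares $B$ of side $r$, and put $\tilde f_B=\mathbb E[f\mid\mathcal F_B]-\mathbb Ef$. Linearity, independence and Cauchy–Schwarz give
$$
|\mathbb E[Zf]|=\Big|\sum_B\mathbb E[Z_B\tilde f_B]\Big|\le\|Z\|_2\Big(\sum_B\|\tilde f_B\|_2^2\Big)^{1/2}.
$$

Let $\Gamma=\bigcup_i\partial[Q_i]$, and let $\Gamma_\delta$ be its open $\delta$-neighbourhood. By Bessel's inequality, the squares inside $\Gamma_\delta$ contribute at most $\operatorname{Var}\mathbb E[f\mid\mathcal F_{\Gamma_\delta}]$ to the last sum. This tends to $0$ with $\delta$. Indeed, by Theorem 1, $f$ is an $L^2$ limit of functions of finitely many quads disjoint from $\Gamma$. Each such function is independent of $\mathcal F_{\Gamma_\delta}$ for small $\delta$.

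Now fix $\delta$, let $r$ be small, and let $B$ be any other square. By (4.1), recolouring the tiles meeting $B$ can change $f$ only on a four-arm event between radii $2r$ and $\delta/2$. This event is determined by the other tiles. So every function $g$ of finitely many continuity quads in $B$ satisfies
$$|\operatorname{Cov}_n(f,g)|\le\big(\pi_4(2r,\delta/2)+o(1)\big)\,\mathbb E_n|g| .$$
Letting $n\to\infty$ and using (2.1) gives $\|\tilde f_B\|_\infty\le\pi_4(2r,\delta/2)=o(r)$.

There are $O(r^{-2})$ squares, so these squares contribute $o(1)$ as $r\to0$. Letting $r\to0$ and then $\delta\to0$ gives $\mathbb E[Zf]=0$. ∎

The hypotheses are known for critical site percolation on the triangular lattice and critical bond percolation on $\mathbb Z^2$. In both cases (A1) is the Russo–Seymour–Welsh bound. Condition (A4) is due to Smirnov and Werner [SW] for the former and to Garban [SS, Appendix B] for the latter. We make no change to these verifications.
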